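\documentclass[twocolumn,prd,nofootinbib,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\xo}{\hat{\xi}_{0}}
\newcommand{\tn}{\tilde{\nu}}
\newcommand{\tx}{\tilde{\xi}}

\begin{document}

\title{Complete Cosmic Histories of Running Vacuum Energy with Viscous Dark Matter\\ from a Global Dynamical System Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A running vacuum and a viscous dark matter fluid can be combined into an extension of the $\Lambda$CDM model whose viability has so far been judged from critical points and finite numerical integrations. In this paper we determine its global dynamics analytically. For a vacuum density containing $H^{2}$ and $\dot H$ with independent coefficients $\nu$ and $\tn$, and any Eckart viscosity $\xi=Hf(\Omega_m)\geq0$, we obtain a necessary and sufficient condition for solutions to extend back to $a=0$, and we prove convergence to a de Sitter state. For $f=\xo\Omega_m^{s}$ outside the strong viscous regime, a complete radiation--matter--de Sitter history exists if and only if either $s\geq1$, or $0<s<1$ and $\tn>0$. This excludes some models previously considered viable, and it shows that the $\dot H$ term can remove the past boundary recently found for a constant vacuum energy. For $s<1$ the dark matter is phantom beyond a finite redshift, for which we give an asymptotically sharp bound. Finally, we prove that the truncated Israel--Stewart theory restores complete histories for every $s<1$, with or without running, and for any present values of the energy fractions.
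\end{abstract}

\maketitle

\section{Introduction}

The $\Lambda$CDM model fits most cosmological data \cite{Planck}, but it does not explain its two dark components, and it is under pressure from the $H_0$ and $\sigma_8$ tensions. One response is to let the vacuum energy density run with the Hubble rate, as suggested by quantum field theory in curved spacetime \cite{Sola15,Sola21}. Another is to give dark matter (DM) a bulk viscosity $\xi$. The two ideas have been combined at late times, for instance in Refs.~\cite{Sarath,Chander}.

Any such extension must pass an elementary test. Its solutions have to begin in a radiation era, go through a matter era and end in accelerated expansion, with positive fluid densities throughout. This is restrictive in Eckart's theory \cite{Eckart}. It rules out a positive viscosity $\xi\propto H$ \cite{Avelino} and requires a very small coefficient when $\xi\propto\rho_m^{1/2}$ \cite{Cruz14}. G\'omez \textit{et al.} \cite{Gomez} introduced the family $\xi\propto H^{1-2s}\rho_m^{s}$, which contains both cases. Cruz \textit{et al.} \cite{Cruz23} coupled it to radiation and a running vacuum. They found the critical points of four models, integrated three of them up to redshifts of at most $3.3\times10^{6}$, and concluded that those three describe the three eras.

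The closest recent work is that of Moreno, Orjuela-Quintana and Rodr\'iguez \cite{Moreno}, who take a constant $\Lambda$ and a general viscous pressure depending on $\Omega_m$. They show that a radiation--matter scaling point contradicts the second law, and they argue from linear stability that the only admissible attractor is the one dominated by $\Lambda$. For the power law with $s<1$ they find that backward integration meets a boundary where $\rho_m$ changes sign. They leave open whether the causal Israel--Stewart theory \cite{IS} has similar pathologies. In that theory, radiation and viscous DM were studied for $s=1/2$ through critical points and numerical examples in Ref.~\cite{Lepe}.

Linearization cannot decide these questions, because for $s<1$ the eigenvalues at the radiation point may be infinite. Our goal is to replace it with statements about whole solutions. We obtain an exact criterion for a radiation past and a global convergence result for the future, both for an arbitrary viscosity law and two independent running parameters. These settle the power law for all real $s$. We then show that a finite relaxation time removes the obstruction for every $s<1$. The tools are classical: monotonic functions \cite{WE}, Osgood's integral test \cite{Osgood}, and an energy-type Lyapunov function of the kind used for a single viscous fluid in Ref.~\cite{Chimento}.

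The paper is organized as follows. Section~\ref{sec:model} presents the model. Section~\ref{sec:dyn} contains the global analysis in Eckart's theory and its application to the models of Ref.~\cite{Cruz23}. Section~\ref{sec:IS} treats the Israel--Stewart equation, and Section~\ref{sec:end} summarizes the findings.

\section{The model}\label{sec:model}

We consider a flat, expanding universe and set $8\pi G_N=1$. A prime denotes $d/dN$, where $N=\ln a$ and $N=0$ today. The field equations are
\begin{align}
3H^{2}&=\rho_r+\rho_m+\rho_{\rm vac},\label{fr}\\
-2\dot H&=\tfrac43\rho_r+\rho_m+\Pi,\label{acc}\\
\rho_{\rm vac}&=3\,(c_0+\nu H^{2}+\tn\dot H),\label{vac}
\end{align}
where $\Pi$ is the viscous pressure. As in Ref.~\cite{Cruz23}, the total conservation law is divided between the two fluids according to
\begin{align}
(1-2\tn)\rho_r'&=-4(1-\nu)\rho_r,\label{cr}\\
[\rho_m-b(\rho_m+\Pi)]'&=-3(1-\nu)(\rho_m+\Pi),\label{cm}
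\end{align}
with $b\equiv3\tn/2$. We assume throughout that
\begin{equation}
c_0>0,\qquad \nu<1,\qquad \tn<1/2,
\end{equation}
which amply covers the expected values $|\nu|,|\tn|\ll1$.

It is convenient to introduce
\begin{equation}
R=(1-2\tn)\rho_r,\qquad M=(1-b)\rho_m-b\Pi .
\end{equation}
After eliminating $\dot H$ from Eq.~\eqref{vac}, the model is equivalent to
\begin{gather}
3(1-\nu)H^{2}=R+M+3c_0,\label{con}\\
R'=-\gamma R,\qquad M'=-\mu(M+\Pi),\label{RM}
\end{gather}
where
\begin{equation}
\gamma=\frac{4(1-\nu)}{1-2\tn},\qquad \mu=\frac{3(1-\nu)}{1-b}.
\end{equation}
Note that
\begin{equation}
\gamma-\mu=\frac{1-\nu}{(1-b)(1-2\tn)}>0 .
\end{equation}
None of this depends on the transport law for $\Pi$.

In Eckart's theory $\Pi=-3H\xi$. Writing $x\equiv\Omega_m=\rho_m/3H^{2}$, we take
\begin{equation}
\xi=Hf(x),\qquad f\geq0,
\end{equation}
where $f$ is continuously differentiable for $x>0$ and has a limit $f(0^+)$, possibly infinite. The parametrization of Refs.~\cite{Gomez,Cruz23} is $f=\xo x^{s}$ with $\xo>0$. In Ref.~\cite{Cruz23}, Model 1 has $\tn=0$ and $s=1/2$, while Models 2, 3 and 4 have $\tn=\nu/2$ and $s=1$, $1/2$ and $0$, respectively.

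\section{Dynamical system analysis}\label{sec:dyn}

The three terms in Eq.~\eqref{con} define the energy fractions
\begin{equation}
(X,Y,Z)=\frac{(M,\,R,\,3c_0)}{3(1-\nu)H^{2}},\qquad X+Y+Z=1 .
\end{equation}
Without running they are $\Omega_m$, $\Omega_r$ and $\Omega_\Lambda$. In general $X=\phi(x)/(1-\nu)$, and we set
\begin{equation}
\phi(x)=(1-b)x+bf(x),\qquad p(x)=x-f(x).
\end{equation}
Equations~\eqref{con} and \eqref{RM} become\footnote{When these equations are rewritten for $\Omega_m$ with $\tn=\nu/2$, they contain a term $12\nu\xo\Omega_m^{s}\Omega_r$ that is absent from the bracket in the numerator of the corresponding equation in the preprint of Ref.~\cite{Cruz23}. We work directly from Eqs.~\eqref{cr} and \eqref{cm}.}
\begin{equation}
X'=-3p+\Gamma X,\quad Y'=(\Gamma-\gamma)Y,\quad Z'=\Gamma Z,\label{sys}
\end{equation}
with $\Gamma=\gamma Y+3p=3(1+w_{\rm eff})$.

We call a solution \emph{regular} as long as $H$, $\rho_r$ and $\rho_m$ are positive and $\phi_x\equiv d\phi/dx\neq0$. The last condition is needed to solve Eq.~\eqref{cm} for $\rho_m'$. On a regular solution $x$ is a $C^1$ function of $X$, so that Eq.~\eqref{sys} is a $C^1$ planar system. A \emph{complete history} is a solution that is regular for all $N$, emerges from the radiation point $P_r$ ($Y=1$, $x=0$), and ends with $H\to{\rm const}>0$ and $w_{\rm eff}\to-1$.

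The analysis rests on the identity
\begin{equation}
\gamma X-3p=\frac{x+3f(x)}{1-2\tn}\equiv D(x)>0.\label{D}
\end{equation}
For the ratios $u=X/Y$ and $r=Y/Z$ it gives
\begin{equation}
u'=\frac{D}{Y},\qquad r'=-\gamma r,\qquad \frac1Y=1+u+\frac1r .\label{ur}
\end{equation}
Since $b<3/4$, we have $|b|\leq3(1-b)$ and hence $|\phi|\leq(1-b)(x+3f)$. Therefore
\begin{equation}
D\geq(\gamma-\mu)|X|,\qquad u'\geq(\gamma-\mu)|u| .\label{grow}
\end{equation}
We shall also use two forms of the equation for $X$,
\begin{align}
X'&=-3p\,(1-X)+\gamma XY\label{X1}\\
&=D\,(1-X)-\gamma XZ.\label{X2}
\end{align}

Because $u$ is strictly increasing, there are no periodic orbits and no critical points at which radiation and DM coexist. This extends the exclusion of the scaling point in Ref.~\cite{Moreno} to a running vacuum. It removes the points (Id) and (IId) of Ref.~\cite{Cruz23}. The former requires $\Omega_m^{1/2}=-3\xo$, that is, a negative viscosity.

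\subsection{The radiation era}

\textbf{Result 1.} \textit{A solution that is regular for all $N\leq N_0$, for some $N_0$, exists if and only if there is an $x_1>0$ such that}
\begin{equation}
\begin{gathered}
\phi(0^+)=0,\qquad \phi_x>0\ \text{ on }(0,x_1],\\
\int_0^{x_1}\frac{\phi_x\,dx}{x+3f(x)}=\infty .
\end{gathered}\label{crit}
\end{equation}
\textit{Every such solution emerges from $P_r$. If Eq.~\eqref{crit} holds with $\phi(x_1)=1-\nu$, then every solution with $x<x_1$ at one instant is of this kind.}

To prove necessity, let $N\to-\infty$ along such a solution. Then $1/r\to0$, and $u$ decreases to a limit, which is at least $-1$ because $Y>0$. Hence $u'\to0$ along some sequence $N_k\to-\infty$, and Eq.~\eqref{grow} shows that the limit of $u$ is zero. It follows that $u>0$, $Y\to1$ and $X\to0^+$.

Along the same sequence $D=Yu'\to0$, so $x(N_k)\to0$ and $f(0^+)=\phi(0^+)=0$. The solution therefore covers an interval $(0,x_1]$ on which $\phi>0$ and $\phi_x\neq0$. This forces $\phi_x>0$, and then $X\to0$ implies $x\to0$. Finally, Eqs.~\eqref{grow} and \eqref{X2} give
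\begin{equation}
X'\geq D\left(1-X-\frac{\gamma Z}{\gamma-\mu}\right)\geq\frac D2
\end{equation}
at early times. An infinite number of e-folds thus requires $\int_0dX/D=\infty$, which is the integral in Eq.~\eqref{crit} up to a constant factor.

For sufficiency, take data with $0<x<x_1$ and $u/(1+u)\leq\phi(x_1)/(1-\nu)$. The second condition is automatic if $\phi(x_1)=1-\nu$. Towards the past, $u$ decreases, $Y$ increases and $X<u/(1+u)$. The solution can therefore cease to be regular only by reaching $X=0$. But Eq.~\eqref{X2} gives $X'\leq D$, so this takes at least $\int_0dX/D=\infty$ e-folds. This proves the result.

The criterion decides cases in which linearization says nothing. For $\tn=0$, a law that equals $x|\ln x|^{q}$ near $x=0$, with $q>0$, has infinite slope at the origin. It admits a radiation past exactly when $q\leq1$.

\subsection{The matter and de Sitter eras}

Let $x_M$ denote the value of $x$ at the matter point $P_m$, where $X=1$ and $\phi(x_M)=1-\nu$. We count $x=0$ as a zero of $p$ when $f(0^+)=0$.

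\textbf{Result 2.} \textit{Let $x_a\geq0$ be a zero of $p$, let $\phi_x>0$ at all positive $x$ in $[x_a,x_M]$, and suppose that $P_m$ is not phantom, $p(x_M)>0$. Then every solution with $x_a<x<x_M$ at one instant is regular at all later $N$. Moreover, $x$ tends to a zero $x_\infty$ of $p$ in $[x_a,x_M)$, and}
\begin{equation}
w_{\rm eff}\to-1,\qquad H^{2}\to\frac{c_0}{1-\nu-x_\infty}.
\end{equation}

Indeed, $\phi(x_a)=x_a\geq0$, so initially $u>0$. As $\Gamma$ is bounded on the interval, $Y$, $Z$ and $X=uY$ cannot vanish at finite $N$. If $x_a>0$, Eq.~\eqref{X1} gives $X'>0$ at $x=x_a$. The solution thus stays in the interval forever, and $Y\leq r\to0$.

Write Eq.~\eqref{X1} as $X'=F(X)+\gamma XY$, with $F$ continuous. Suppose that $\liminf X<\limsup X$. Every level strictly between these values is crossed upwards at arbitrarily late times, so $F\geq0$ at all such levels. But then $X'>0$ there, and no downward crossing is possible, a contradiction. Hence $X\to X_\infty$ with $F(X_\infty)=0$. The value $X_\infty=1$ is excluded, since $\Gamma\to3p(x_M)>0$ would make $Z$ grow without bound. Thus $p(x_\infty)=0$ and $\Gamma\to0$, and the limit of $H$ follows from $Z\to1-x_\infty/(1-\nu)$.

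The intermediate matter era needs no further assumption. For $\Pi\leq0$ and $M>0$, Eq.~\eqref{RM} gives $(\ln M)'\geq-\mu$. Let $\delta$ be the value of $Z/X$ when $X=Y$. After $\Delta$ further e-folds,
\begin{equation}
1-X<\frac YX+\frac ZX\leq e^{-(\gamma-\mu)\Delta}+\delta\,e^{\mu\Delta}.\label{mat}
\end{equation}
Consequently $X>1-2\epsilon$ during at least $\mu^{-1}\ln(\epsilon/\delta)-(\gamma-\mu)^{-1}\ln(1/\epsilon)$ e-folds, whatever the viscosity.

Results 1 and 2 also show that a radiation past does not single out the attractor dominated by $\Lambda$. Take $\nu=\tn=0$ and $f=2x_vx/(x+x_v)$ with $0<x_v\ll1$. This law is positive and vanishes at $x=0$, as required in Ref.~\cite{Moreno}, and it satisfies Eq.~\eqref{crit} because $f\leq2x$. Since $X'>0$ for $x<x_v$, every solution is a complete history ending at the viscous de Sitter point $\Omega_m=x_v$.

\subsection{Power-law viscosity}

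We now set $f=\xo x^{s}$ and define
\begin{equation}
\chi\equiv-\frac{\Pi}{\rho_m}=\xo x^{s-1},\qquad \tx\equiv\xo(1-\nu)^{s-1}.
\end{equation}
Then $\phi=x(1-b+b\chi)$ and $\phi_x=1-b+bs\chi$, while the dilution rate $g\equiv-(\ln M)'=3p/X$ is
\begin{equation}
g=\frac{3(1-\nu)(1-\chi)}{1-b+b\chi}.\label{g}
\end{equation}
It decreases with $\chi$ wherever $\phi>0$. We assume that
\begin{equation}
b(1-s)<1,\qquad \tx<1 .\label{weak}
\end{equation}
The first inequality is equivalent to $\phi_x>0$ for all $0\leq\chi\leq1$, and it holds for small $\tn$.

The second inequality excludes the strong viscous regime. For $s\neq1$, the DM has $\chi=1$ at $x_d=\xo^{1/(1-s)}$, where $X$ equals $X_d=\tx^{1/(1-s)}$. The range $\chi<1$ corresponds to $X>X_d$ if $s<1$, and to $0<X<X_d$ if $s>1$. It therefore contains a matter point exactly when $\tx<1$, and this is also true for $s=1$. We call a solution \emph{admissible} if $\chi<1$ today.

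\textbf{Result 3.} \textit{Under Eq.~\eqref{weak}, every admissible solution ends at the vacuum point $P_\Lambda$ ($x=0$) if $s\geq1$, and at the viscous de Sitter point $P_d$ ($x=x_d$) if $s<1$. All admissible solutions are complete histories if}
\begin{equation}
s\geq1,\qquad\text{or}\qquad 0<s<1\ \text{ and }\ \tn>0 .\label{main}
\end{equation}
\textit{In every other case no regular solution extends to $a=0$.}

The future follows from Result 2, with $x_a=0$ for $s\geq1$ and $x_a=x_d$ for $s<1$. For the past, the integral in Eq.~\eqref{crit} reads
\begin{equation}
\int_0\frac{1-b+bs\chi}{1+3\chi}\,\frac{dx}{x}.\label{int}
\end{equation}
If $s\geq1$, then $\chi<1$ on $(0,x_M]$. The first factor is bounded below by a positive constant, and Eq.~\eqref{crit} holds with $x_1=x_M$. If $s<1$, then $\chi\to\infty$ as $x\to0$, and there are four cases:
\begin{itemize}
\item If $b>0$ and $s>0$, then $\phi(0^+)=0$, $\phi_x>0$ everywhere, and the first factor tends to $bs/3>0$. The criterion holds with $x_1=x_M$.
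\item If $bs=0$, the first factor is $O(x^{1-s})$ and the integral converges.
\item If $bs<0$, then $\phi_x<0$ near $x=0$.
\item If $b<0$ and $s<0$, then $\phi(0^+)=-\infty$.
\end{itemize}
This proves the result.

We can also say how the incomplete solutions end. Towards the past, $u$ and $Y$ are monotonic and $X$ stays away from $1$. Hence $x$ tends, at finite $N$, to the lower end of the interval on which $\phi_x>0$. If $bs\geq0$ this end is $x=0$, and $\rho_m\to0$ because $H^{2}\propto R/Y$ is bounded. If $bs<0$ it is a zero of $\phi_x$, with $\chi>1$. There $X'>0$, by Eq.~\eqref{X1} if $X\geq0$ and by Eq.~\eqref{X2} if $X<0$, so $x'$ diverges. Since $dp/dx=1/b$ at that point, $\ddot H$ diverges while the densities stay finite. These outcomes are collected in Table~\ref{tab:past}.

\begin{table}[t]
\caption{Past of the admissible solutions in Eckart's theory. Entries other than ``complete'' occur at finite redshift.}\label{tab:past}
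\begin{ruledtabular}
\begin{tabular}{cccc}
 & $\tn<0$ & $\tn=0$ & $\tn>0$\\ \hline
$s\geq1$ & complete & complete & complete\\
$0<s<1$ & $|\ddot H|\to\infty$ & $\rho_m\to0$ & complete\\
$s=0$ & $\rho_m\to0$ & $\rho_m\to0$ & $\rho_m\to0$\\
$s<0$ & $\rho_m\to0$ & $\rho_m\to0$ & $|\ddot H|\to\infty$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The second possibility in Eq.~\eqref{main} has no counterpart for a constant $\Lambda$. For $\tn>0$, Eq.~\eqref{g} remains finite as $\chi\to\infty$, with $g\to-2(1-\nu)/\tn$. The $\dot H$ term thus limits the rate at which viscosity can generate DM, and the vanishing of $\rho_m$ is moved to $a=0$. In this case $3\,dp/dX$ has the same finite limit, so the vector field is $C^1$ up to $X=0$ and all eigenvalues are finite. Table~\ref{tab:points} lists the critical points obtained by linearizing Eq.~\eqref{sys}.

\begin{table*}[t]
\caption{Critical points for $f=\xo x^{s}$ under Eq.~\eqref{weak}. Here $g_M=g(x_M)$, and $g_0=g(0^+)$ equals $\mu$ for $s>1$, $g_M$ for $s=1$, and $-2(1-\nu)/\tn$ for $0<s<1$ with $\tn>0$. The rows $P_r$ and $P_\Lambda$ apply when Eq.~\eqref{main} holds, and the row $P_d$ when $s<1$.}\label{tab:points}
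\begin{ruledtabular}
\begin{tabular}{cccccc}
Point & $(X,Y,Z)$ & $w_{\rm eff}$ & $\lambda_1$ & $\lambda_2$ & Stability\\ \hline
$P_r$ & $(0,1,0)$ & $\gamma/3-1$ & $\gamma$ & $\gamma-g_0$ & Repeller\\
$P_m$ & $(1,0,0)$ & $g_M/3-1$ & $g_M$ & $g_M-\gamma$ & Saddle\\
$P_\Lambda$ & $(0,0,1)$ & $-1$ & $-\gamma$ & $-g_0$ & Attractor if $s\geq1$; saddle if $s<1$\\
$P_d$ & $(X_d,0,1-X_d)$ & $-1$ & $-\gamma$ & $-\dfrac{3(1-s)(1-\nu-x_d)}{1-b(1-s)}$ & Attractor\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{The phantom epoch for $s<1$}

A complete history need not remain near equilibrium. For $s<1$, define $\hat x(u)\geq x_d$ by $\phi(\hat x)=(1-\nu)u$ for $u\geq X_d$, and mark with a hat the quantities evaluated at $\hat x$. Let $u_0$ and $\hat\chi_0$ be the present values of $u$ and $\hat\chi$.

\textbf{Result 4.} \textit{For $s<1$ and under Eq.~\eqref{weak}, every admissible solution has $\rho_m+\Pi<0$ at all redshifts above a finite value $z_d$, where}
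\begin{equation}
(1+z_d)^{\gamma(1-s)/4}\leq\left(\frac{1+3\hat\chi_0}{4\hat\chi_0}\right)^{1-b}\left(\frac{4}{1+3\hat\chi_0}\right)^{bs/3}.\label{zd}
\end{equation}
\textit{The ratio of the two sides tends to one as $\xo\to0$ at fixed $s$, $\nu$, $\tn$ and present energy fractions.}

While $x>x_d$ we have $u>X>X_d$. By Eq.~\eqref{grow} this can hold only for a finite time towards the past, so $x=x_d$ at some $N_d<0$. The crossing is unique because $X'>0$ there. On $[N_d,0]$, the inequality $X<u$ gives $x<\hat x$ and $g<\hat g$. Therefore
\begin{equation}
u'=u(\gamma-g)\geq u(\gamma-\hat g)=\hat D .
\end{equation}
With $J(u)=\int_{X_d}^{u}du/\hat D$, we obtain
\begin{equation}
-N_d\leq J(u_0)=\frac{4}{\gamma(1-s)}\int_{\hat\chi_0}^{1}\frac{1-b+bs\chi}{\chi(1+3\chi)}\,d\chi,
\end{equation}
which is Eq.~\eqref{zd}.

The error in this estimate is exactly
\begin{equation}
J(u_0)+N_d=J(u(N_d))+\int_{N_d}^{0}\frac{\hat g-g}{\gamma-\hat g}\,dN .
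\end{equation}
On $0\leq\chi\leq1$, both $dg/d\chi$ and $d\ln\chi/d\ln\phi$ are bounded, and $\gamma-\hat g\geq\gamma-\mu$. The integrand is therefore at most
\begin{equation}
C\chi\ln(u/X)\leq C\chi\,(u+1/r)\leq C_1\chi\,e^{(\gamma-\mu)N},
\end{equation}
with constants independent of $\xo$. As $\xo\to0$, continuous dependence on parameters gives $\chi\to0$ at each fixed $N$, and $N_d\to-\infty$. The integral vanishes by dominated convergence. The remaining term is at most $(\gamma-\mu)^{-1}\ln[1/Y(N_d)]$, which also tends to zero. This completes the proof.

For $\tn=0$ we have $u_0=\Omega_{m,0}/\Omega_{r,0}$ and $\hat\chi_0=\tx u_0^{s-1}$. The comparison can then be continued down to $u=0$, which bounds the redshift $z_*$ at which the DM density vanishes:
\begin{align}
(1+z_d)^{(1-\nu)(1-s)}&\leq\frac34+\frac{u_0^{1-s}}{4\tx},\label{zd0}\\
(1+z_*)^{(1-\nu)(1-s)}&\leq1+\frac{u_0^{1-s}}{3\tx}.\label{zs}
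\end{align}
The Planck values used in Ref.~\cite{Cruz23} give $u_0\simeq3.45\times10^{3}$. For $\nu=0$, requiring non-phantom DM back to $z=10^{9}$ then implies $\xo<4.7\times10^{-4}$ if $s=1/2$, and $\xo<8.7\times10^{-7}$ if $s=0$.

\subsection{Models 1 to 4}

Model 1 has no complete history for any $\xo>0$. For the values $\xo=9\times10^{-3}$ and $\nu=5\times10^{-4}$ of Ref.~\cite{Cruz23}, Eqs.~\eqref{zd0} and \eqref{zs} give $z_d<2.7\times10^{6}$ and $z_*<4.8\times10^{6}$. The DM is thus already phantom within the range integrated there, and it is absent at nucleosynthesis. One can continue such a solution to earlier times with $\rho_m\equiv0$, but the DM then appears at an instant that the earlier data do not determine.

Model 2 is complete for all $\nu<1$ and $\xo<1$. For $s=1$ the rate $g$ is constant, so the usual power-law solution of the running vacuum \cite{GV} survives in the form
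\begin{equation}
H^{2}/H_0^{2}=X_0a^{-g}+Y_0a^{-\gamma}+Z_0 .
\end{equation}
In Model 2, $\gamma=4$, and Eq.~\eqref{g} gives $g=3$ precisely when
\begin{equation}
\nu=-\frac{4\xo}{1-\xo}.\label{deg}
\end{equation}
On this curve the running and the viscosity cancel. The expansion is exactly that of $\Lambda$CDM with matter fraction $(1-\xo)\Omega_{m,0}$, and $\rho_m=\rho_r$ at the standard redshift $\Omega_{m,0}/\Omega_{r,0}-1$. Reference~\cite{Cruz23} reported finding parameters with the latter property only for Model 1.

Model 3 is complete if and only if $\nu>0$. For $\nu<0$ its admissible solutions start at a singularity of $\ddot H$. Model 4 is never complete, in agreement with Ref.~\cite{Cruz23}.

\section{Solutions with a finite relaxation time}\label{sec:IS}

We now replace Eckart's relation with the truncated Israel--Stewart equation \cite{IS,Maartens},
\begin{equation}
\tau\dot\Pi+\Pi=-3H\xi,\qquad \tau=\frac{\xi}{c_b^{2}\rho_m}.\label{IS}
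\end{equation}
Here $c_b$ is the constant speed of viscous pulses around equilibrium, as in Ref.~\cite{Piattella}. We keep $\xi=\xo Hx^{s}$ and Eqs.~\eqref{con} and \eqref{RM}. We assume that $c_b>0$ satisfies
\begin{equation}
c_b^{2}<\frac{1-\nu}{3-4b},\qquad 3c_b^{2}L\leq\mu,\label{cb}
\end{equation}
where $L=(1-b)^{\min(s,0)-1}-1$. Both conditions hold for small $c_b$. Without running they reduce to $c_b^{2}<1/3$.

\textbf{Result 5.} \textit{Let $s<1$ and $\tx<1$, and assume Eq.~\eqref{cb}. For any positive present values of $X$, $Y$ and $Z$ with unit sum, there is an open interval of present values of $\Pi$ for which the solution exists for all $N$, with $\rho_m>0$ and $\Pi/\rho_m$ bounded. These solutions emerge from radiation domination, obey the matter-era estimate \eqref{mat} whenever it is started with $\Pi\leq0$, and converge to $P_d$.}

To prove this, introduce $\omega=\Pi/M$, so that
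\begin{equation}
(\ln M)'=-\mu(1+\omega),\qquad \rho_m=\frac{1+b\omega}{1-b}\,M .
\end{equation}
Equation~\eqref{IS} reads $\Pi'=-3c_b^{2}(\rho_m+\theta\Pi)$, where
\begin{equation}
\theta=\frac{x^{1-s}}{\xo}=k\left(\frac{X}{X_d}\right)^{1-s},\quad k=\left(\frac{1+b\omega}{1-b}\right)^{1-s}.
\end{equation}
With $\beta=3c_b^{2}/(1-b)$ and $Q(\omega)=\mu\omega(1+\omega)-\beta(1+b\omega)$, it becomes
\begin{align}
\omega'&=Q(\omega)-3c_b^{2}\theta\omega\label{om1}\\
&=(1+\omega)(\mu\omega-\beta)-3c_b^{2}\omega(\theta-1).\label{om2}
\end{align}

Put $\omega_c=\beta/\mu=c_b^{2}/(1-\nu)$. The first condition in Eq.~\eqref{cb} says that $\mu(1+\omega_c)<\gamma$. Since $Q(-1)<0$, $Q(0)<0$ and $Q(\omega_c)=3c_b^{2}\omega_c>0$, the roots of $Q$ satisfy
\begin{equation}
\omega_-<-1,\qquad 0<\omega_+<\omega_c .
\end{equation}
The factor $1+b\omega$ is positive at $\omega_-$, where it equals $\mu\omega_-(1+\omega_-)/\beta$. It is positive at $\omega_c$ by Eq.~\eqref{cb}. Hence, for $\omega$ in $[\omega_-,\omega_c]$ and $M>0$, the density $\rho_m$ is positive and $\Pi/\rho_m$ is bounded.

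\subsection{The radiation era}

Choose $u_1>0$ so small that $k\,(u_1/X_d)^{1-s}\leq1$ for $-1\leq\omega\leq\omega_c$, and consider the region
\begin{equation}
\mathcal B=\{0<u<u_1,\ -1<\omega<\omega_c\}.
\end{equation}
Since $X<u$, we have $\theta<1$ in $\mathcal B$ and on its boundary. Equation~\eqref{om2} then gives $\omega'<0$ at $\omega=-1$ and $\omega'>0$ at $\omega=\omega_c$. In addition,
\begin{equation}
(\ln u)'=\gamma-\mu(1+\omega)\geq\gamma-\mu(1+\omega_c)>0 .
\end{equation}
A solution in $\mathcal B$ therefore remains there for all earlier $N$, with $u\to0$, $Y\to1$ and $\theta\to0$. As $Q<0$ on $[-1,\omega_+)$ and $Q>0$ on $(\omega_+,\omega_c]$, Eq.~\eqref{om1} gives $\omega\to\omega_+$ as $N\to-\infty$.

Without running, $\omega_+=(\sqrt{1+4c_b^{2}}-1)/2\simeq c_b^{2}$, so the early DM is almost pressureless when $c_b\ll1$. The Eckart obstruction disappears because $\tau H=1/(3c_b^{2}\theta)$ diverges in the past, and $\Pi$ no longer follows $-3H\xi$.

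\subsection{The de Sitter era}

We show that every solution with $M>0$ and $\omega_-<\omega<0$ converges to $P_d$. This strip is invariant towards the future, since $\omega'=-\beta<0$ at $\omega=0$ and $\omega'=-3c_b^{2}\theta\omega_->0$ at $\omega=\omega_-$. In it $(\ln M)'$ is bounded and exceeds $-\mu$. The solution thus exists for all later $N$, and Eq.~\eqref{mat} applies.

Let $h=1+\omega$, $m=X/Z$ and $\ell=\ln m$, so that $X=m/(1+m+r)$. Regard $k$ as a function of $h$, with $k(0)=1$, and define
\begin{equation}
\theta_1=\left(\frac{X}{X_d}\right)^{1-s},\quad \theta_0(\ell)=\left[\frac{m}{(1+m)X_d}\right]^{1-s}.
\end{equation}
The function $\theta_0$ increases from $0$ to $1/\tx>1$, and we call $\ell_d$ the point where it equals one. Also,
\begin{equation}
0\leq\theta_0-\theta_1\leq(1-s)\,r/\tx .\label{force}
\end{equation}
The equations of motion are $\ell'=-\mu h$ and
\begin{equation}
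\frac{h'}{1-h}=-h\left(\frac{\beta}{1-h}+\mu\right)+3c_b^{2}\,[\,k-1+k(\theta_1-1)\,].\label{h}
\end{equation}
Consider the non-negative function
\begin{equation}
V=\int_0^{h}\frac{\mu\eta\,d\eta}{(1-\eta)k(\eta)}+3c_b^{2}\int_{\ell_d}^{\ell}[\theta_0(\eta)-1]\,d\eta .
\end{equation}
It diverges when $h\to1$ or $|\ell|\to\infty$, and its derivative is
\begin{align}
V'={}&-\frac{\mu h^{2}}{k}\left[\frac{\beta}{1-h}+\mu-3c_b^{2}\,\frac{k-1}{h}\right]\nonumber\\
&+3c_b^{2}\mu h\,(\theta_1-\theta_0).\label{V}
\end{align}

We claim that $(k-1)/h\leq\max(L,0)$, where $k=v^{1-s}$ and $v=1+bh/(1-b)$. For $b\leq0$, $k$ does not increase with $h$, and the quotient is non-positive. For $b>0$ and $0\leq s<1$, we have $|v^{1-s}-1|\leq|v-1|$, so the quotient is at most $b/(1-b)=L$. For $b>0$ and $s<0$, $k$ is convex, so the quotient is at most $k(1)-1=L$.

By the second condition in Eq.~\eqref{cb}, the bracket in Eq.~\eqref{V} is therefore at least $\beta/|\omega_-|$. Together with Eq.~\eqref{force}, this gives
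\begin{equation}
V'\leq-C_2h^{2}+C_3\,r
\end{equation}
for positive constants $C_2$ and $C_3$. Since $r\propto e^{-\gamma N}$ is integrable, $V$ is bounded and $\int^\infty h^{2}dN$ is finite. The solution then stays in a compact set, on which $h'$ and $h''$ are bounded.

Barbalat's lemma \cite{Khalil} states that a uniformly continuous function with a convergent integral tends to zero. Applied first to $h^{2}$ and then to $h'$, it gives $h\to0$ and $h'\to0$. Equation~\eqref{h} now implies $\theta_1\to1$. Thus $X\to X_d$, $Y\to0$ and $\Pi/\rho_m\to-1$, which is the point $P_d$.

\subsection{Matching the present universe}

We have shown that every solution passing through the open set $\mathcal B\cap\{\omega<0\}$ is complete. It remains to reach prescribed present values $(u_0,r_0)$, which determine $X$, $Y$ and $Z$.

Fix $\omega_i\in(-1,0)$ and $0<u_i<\min(u_1,u_0)$. Start from $(u_i,\omega_i)$ with $r=r_0e^{\gamma\Delta}$ and evolve for $\Delta$ e-folds, so that $r$ ends at $r_0$. The final value of $u$ depends continuously on $\Delta$. It equals $u_i$ for $\Delta=0$, and it is at least $u_ie^{(\gamma-\mu)\Delta}$ because $\omega$ stays negative. It therefore equals $u_0$ for some $\Delta>0$. By continuous dependence, all nearby present values of $\omega$ also give solutions that pass through $\mathcal B\cap\{\omega<0\}$. This completes the proof of Result 5.

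\section{Conclusions and final remarks}\label{sec:end}

We have determined when a running vacuum and viscous DM produce a complete cosmic history. In Eckart's theory a radiation past exists exactly when Eq.~\eqref{crit} holds, for any non-negative viscosity law depending on $\Omega_m$. For the power law this reduces to Eq.~\eqref{main}, and the late-time attractor captures every admissible solution. For the models of Ref.~\cite{Cruz23} the outcome is as follows:
\begin{itemize}
\item Model 1 is never complete. Its DM density vanishes at a redshift bounded by Eq.~\eqref{zs}.
\item Model 2 is complete, and it is the only one in which $|\Pi|<\rho_m$ can hold at all times. On the curve \eqref{deg}, its expansion rate cannot be distinguished from that of $\Lambda$CDM.
\item Model 3 is complete if and only if $\nu>0$. Its DM is then generated during an early phantom epoch, which ends at a redshift bounded by Eq.~\eqref{zd}.
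\item Model 4 is never complete.
\end{itemize}

The past boundary found in Ref.~\cite{Moreno} for $s<1$ is thus a rigorous feature of Eckart's theory with a constant $\Lambda$, and it persists for any $H^{2}$ running. It can be removed in two ways. A positive $\dot H$ coefficient removes it for $0<s<1$. A finite relaxation time does so for every $s<1$, on an open set of solutions that reaches any present energy fractions. As regards this boundary, the question left open in Ref.~\cite{Moreno} has a negative answer: the truncated Israel--Stewart theory admits complete histories in every case where the power law with $s<1$ and $\tx<1$ fails in Eckart's theory.

These results concern the flat background, with the energy exchange of Eqs.~\eqref{cr} and \eqref{cm}, and without baryons or $H^{4}$ terms. The interval of present viscous pressures in Result 5 may be narrow, and we do not claim that every Israel--Stewart solution is complete. At $P_d$ one has $\Pi=-\rho_m$, so both transport laws are being used there as phenomenological equations, far from equilibrium. Whether the complete histories found here are also viable at the level of perturbations remains to be studied.

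\end{document}
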